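\documentclass[11pt,a4paper]{article}
\usepackage[hmargin=25mm,vmargin=30mm]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem*{qtn*}{Question}

\newcommand{\ZZ}{\mathbb Z}
\newcommand{\RR}{\mathbb R}
\newcommand{\CC}{\mathbb C}
\newcommand{\TT}{\mathbb T}
\newcommand{\EE}{\mathbb E}
\newcommand{\cF}{\mathcal F}
\newcommand{\one}{\mathbf 1}
\newcommand{\bs}{\mathbf s}
\newcommand{\bu}{\mathbf u}
\newcommand{\bff}{\mathbf f}

\begin{document}

\title{Continuity of the Blume-Capel phase transition on $\ZZ^d$\\ beyond the mean-field tricritical point}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We show that, in every dimension $d\geq2$, the phase transition of the Blume-Capel model on $\ZZ^d$ is continuous whenever the crystal field exceeds an explicit threshold $\Delta^+(d)<-\log 4-\frac{3}{4d-2}$. This range extends past $-\log 4$, the tricritical point of the complete graph. In the same range, the magnetisation is continuous at all temperatures and the only ergodic Gibbs measures are the plus and minus measures. The proof starts from a change of basis on the edges, after which two copies of the model have an expansion with positive terms. This positivity survives small local perturbations, and we show that this rules out any further phase.
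\end{abstract}

\section{Introduction}

Let $d\geq 2$ and $\Sigma=\{-1,0,1\}$. For a finite set $\Lambda\subset\ZZ^d$, write $E_\Lambda$ for the set of nearest-neighbour edges that meet $\Lambda$. Fix an inverse temperature $\beta>0$, a crystal field $\Delta\in\RR$ and a boundary condition $\eta\in\Sigma^{\ZZ^d}$. The Blume-Capel measure in $\Lambda$ is
\[
\mu^\eta_{\Lambda,\beta,\Delta}(\sigma)\;\propto\;\exp\Big(\beta\sum_{xy\in E_\Lambda}\sigma_x\sigma_y+\Delta\sum_{x\in\Lambda}\sigma_x^2\Big),\qquad \sigma\in\Sigma^\Lambda,
\]
where $\sigma_y=\eta_y$ for $y\notin\Lambda$. The constant boundary conditions $+1,-1,0$ give infinite volume measures $\mu^+_{\beta,\Delta},\mu^-_{\beta,\Delta},\mu^0_{\beta,\Delta}$. The magnetisation and the critical point are
\[
m^*(\beta,\Delta)=\mu^+_{\beta,\Delta}[\sigma_0],\qquad \beta_c(\Delta)=\inf\{\beta>0: m^*(\beta,\Delta)>0\}.
\]
The phase transition is called continuous if $m^*(\beta_c(\Delta),\Delta)=0$, and discontinuous otherwise.

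The model goes back to Blume \cite{Blume} and Capel \cite{Capel}. Its transition is predicted to be discontinuous below a tricritical value of $\Delta$ and continuous above it. Gunaratnam, Krachun and Panagiotis \cite{GKP} proved that $0<\beta_c(\Delta)<\infty$ and that both behaviours occur in every dimension. They deduced discontinuity for very negative $\Delta$ from Pirogov-Sinai theory \cite{BS}. They proved continuity for $\Delta\geq-\log 2$ when $d\geq3$, using a mapping to an Ising model and the results of \cite{ADCS,Raoufi}. For $d=2$ they reached $\Delta\geq-\log 4$ through a Lee-Yang argument, and they asked whether this value can be reached in all dimensions. As far as we know, these are the best bounds in the literature.

The value $-\log4$ is a natural barrier. It is the tricritical point of the complete graph \cite{EOT}, and the single-site measure satisfies the GHS inequality only for $\Delta\geq-\log4$ \cite{EMN}. To go further one has to use the strength of the interaction and the degree of the lattice. Kozitsky and Holovatch \cite{KH} recently made use of the interaction in a related problem: by grouping the sites into dimers, they obtained the Lee-Yang property for $e^{-2\Delta}\leq4\cosh\beta$.

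Our main result passes the barrier in every dimension. Set $b=2d-1$ and
\begin{equation}\label{eq:threshold}
w_d=\frac{1+\sqrt{b^4-b^2+1}}{b^2-1},\qquad \Delta^+(d)=-\log\big(2(1+w_d)\,w_d^{\,2d-1}\big).
\end{equation}

\begin{thm}\label{thm:main}
Let $d\geq2$ and $\Delta>\Delta^+(d)$. Then $m^*(\beta_c(\Delta),\Delta)=0$. Moreover,
\begin{itemize}
\item the function $\beta\mapsto m^*(\beta,\Delta)$ is continuous on $(0,\infty)$;
\item for every $\beta>0$, every translation invariant Gibbs measure is a convex combination of $\mu^+_{\beta,\Delta}$ and $\mu^-_{\beta,\Delta}$.
\end{itemize}
The threshold satisfies $\Delta^+(d)<-\log4-\frac3{4d-2}$ for all $d\geq2$.
\end{thm}

The table compares \eqref{eq:threshold} with the earlier bounds and with numerical estimates of the tricritical point \cite{KJLK,Deserno}.
\begin{center}
\begin{tabular}{lcccc}
\toprule
 & $d=2$ & $d=3$ & $d=4$ & $d\to\infty$\\
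\midrule
Threshold of \cite{GKP} & $-1.386$ & $-0.693$ & $-0.693$ & $-\log 2$\\
Theorem \ref{thm:main} & $-2.008$ & $-1.723$ & $-1.618$ & $-\log4-\frac{3}{4d}+O(d^{-2})$\\
Numerics & $\approx-3.23$ & $\approx-2.0$ & & \\
\bottomrule
\end{tabular}
\end{center}

The classification in Theorem \ref{thm:main} is the analogue of results of Bodineau \cite{Bodineau} and Raoufi \cite{Raoufi} for the Ising model, and of \cite{GPPS} for the $\varphi^4$ model. It gives $\mu^0=\frac12(\mu^++\mu^-)$, so that the free and wired random cluster measures agree at every $\beta$. This confirms \cite[Conjecture 1]{GKPPS} for the Blume-Capel model with $\Delta>\Delta^+(d)$.

We deduce Theorem \ref{thm:main} from two statements, one for each side of an explicit curve. Define $w=w(\beta)>1$, $\lambda=\lambda(\beta)\in(0,1)$ and $\Gamma(\beta)$ by
\begin{equation}\label{eq:param}
w(w+1)=1+\cosh\beta,\qquad \lambda^2=\frac{w^2-1}{w(w+2)},\qquad \Gamma(\beta)=-\log\big(2(1+w)\,w^{2d-1}\big).
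\end{equation}

\begin{thm}\label{thm:above}
Let $\beta>0$ and $\Delta>\Gamma(\beta)$. Then every translation invariant Gibbs measure is a convex combination of $\mu^+_{\beta,\Delta}$ and $\mu^-_{\beta,\Delta}$.
\end{thm}

\begin{thm}\label{thm:below}
Let $\beta>0$ and $\Delta\leq\Gamma(\beta)$. There exists $C=C(\beta,d)$ such that, with $\Lambda_n=[-n,n]^d\cap\ZZ^d$,
\[
\mu^+_{\Lambda_n,\beta,\Delta}[\sigma_0]\leq C\big((2d-1)\lambda\big)^n,\qquad\forall n\geq1.
\]
\end{thm}

The threshold $\Delta^+(d)$ is the value of $\Gamma$ at the point where $(2d-1)\lambda=1$. Theorem \ref{thm:above} also gives information below this threshold. As $\beta\to\infty$ we have $\Gamma(\beta)=-d\beta+(d-1)\log2+o(1)$, which stays within a bounded distance of the line $\Delta=-d\beta$ on which the ground states coexist.

Both proofs begin by moving a factor $w^{\sigma_x^2}$ from each edge to each of its endpoints $x$. This is a gauge transformation of the type used for loop series \cite{CC,SWW}. We tune it so that the remaining edge weight looks like the first three terms of Mehler's formula. For Theorem \ref{thm:below}, we then use single-site versions of the Gaussian inequality \cite{Newman} to bound the magnetisation by a sum over non-backtracking walks, in the spirit of Fisher \cite{Fisher}.

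For Theorem \ref{thm:above}, we regard two copies of the model as one complex spin. This idea is due to Dunlop \cite{Dunlop}, and it was applied to the Blume-Capel model for $\Delta\geq-\log4$ in \cite[Section 7.3]{GKP}. In our basis it yields an expansion with positive terms for all $\Delta>\Gamma(\beta)$. The key observation is that, inside a box, this amounts to finitely many \emph{strict} inequalities. Positivity therefore survives any sufficiently weak symmetric perturbation in the box, ferromagnetic or not. If there were an additional phase, an arbitrarily weak perturbation would push the two copies into different phases (selecting equilibrium states in this way is classical, see \cite{Israel}). Positivity forbids this. No random currents or percolation arguments enter this step.

\begin{rem}
We do not prove that the tricritical point is unique, and the numerics indicate that $\Delta^+(d)$ is not optimal. A formal computation in the Bethe approximation places the tricritical point at $-\log4-\frac3{4d}+O(d^{-2})$. We thus expect \eqref{eq:threshold} to be exact to first order in $1/d$, but we prove no matching bound.
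\end{rem}

The perturbation argument only needs positivity for boxes, whereas we verify it site by site. This suggests the following.

\begin{qtn*}
Can every $\Delta$ above the tricritical point be reached by verifying positivity on a large enough box, in a suitable basis?
\end{qtn*}

\subsection{Paper organisation}

Section \ref{sec:facts} collects the known results that we use, and Section \ref{sec:gauge} introduces the change of basis. In Section \ref{sec:dup} we prove positivity for the duplicated model and show that it is stable. Theorems \ref{thm:above} and \ref{thm:below} are proved in Sections \ref{sec:class} and \ref{sec:walk}. They are combined in Section \ref{sec:final} to give Theorem \ref{thm:main}.

\section{Basic facts about Gibbs measures}\label{sec:facts}

We omit the parameters when no confusion can arise. For $L\geq2$, let
\[
B_L=\{0,\dots,L-1\}^d,\qquad M_L=L^{-d}\sum_{x\in B_L}\sigma_x .
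\]
The following facts are standard consequences of the FKG and Griffiths inequalities and of the general theory of Gibbs measures, see \cite{FV,Georgii,Ginibre}.

\begin{itemize}
\item[(F1)] The measures $\mu^+,\mu^-,\mu^0$ are translation invariant Gibbs measures, and $\mu^\pm$ are ergodic. Every Gibbs measure $\mu$ satisfies $\mu^-\preceq\mu\preceq\mu^+$. By monotone coupling, if $\mu[\sigma_x]=\pm m^*$ for all $x$, then $\mu=\mu^\pm$. In particular, the Gibbs measure is unique when $m^*=0$.
\item[(F2)] The quantity $\mu^+_{\Lambda_n,\beta,\Delta}[\sigma_0]$ is non-decreasing in $\beta$ and $\Delta$, and it decreases to $m^*$ as $n\to\infty$. Hence $m^*$ is non-decreasing and right-continuous in $\beta$.
\item[(F3)] Every translation invariant Gibbs measure is a mixture of ergodic Gibbs measures. A weak limit of Gibbs measures at $(\beta_j,\Delta)$, where $\beta_j\to\beta$, is a Gibbs measure at $(\beta,\Delta)$.
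\end{itemize}

We also need a case of Ginibre's inequality \cite{Ginibre}. Primes always refer to the second copy of the model.

\begin{lem}\label{lem:ginibre}
If $\beta_1\geq\beta_0>0$, then $\mu^+_{\beta_1,\Delta}\otimes\mu^+_{\beta_0,\Delta}[(M_L-M_L')^p]\geq0$ for all integers $L\geq2$ and $p\geq1$.
\end{lem}

\begin{proof}
Work in finite volume and put $\tau^\pm=\sigma\pm\sigma'$. Then
\[
\beta_1\sigma_x\sigma_y+\beta_0\sigma'_x\sigma'_y=\tfrac{\beta_1+\beta_0}4(\tau^+_x\tau^+_y+\tau^-_x\tau^-_y)+\tfrac{\beta_1-\beta_0}4(\tau^+_x\tau^-_y+\tau^-_x\tau^+_y),
\]
and $(\tau^+,\tau^-)=(2,0)$ on the boundary. The single-site law of $(\tau^+_x,\tau^-_x)$ is even in each coordinate, so its mixed moments are non-negative. Expanding the exponential therefore produces only non-negative terms. Now take the infinite volume limit.
\end{proof}

Finally, there is always a critical Gibbs measure without long-range order, whatever the order of the transition.

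\begin{prop}\label{prop:nolro}
Let $d\geq2$ and $\Delta\in\RR$. There exists a translation invariant Gibbs measure $\mu$ at $(\beta_c(\Delta),\Delta)$ such that $\mu[M_L^2]\to0$ as $L\to\infty$.
\end{prop}

\begin{proof}
For $d=2$, it is proved in \cite[Sections 6.3 and 7.1]{GKP} that $\mu^0_{\beta_c(\Delta),\Delta}[\sigma_0\sigma_x]\to0$ as $|x|\to\infty$, for every $\Delta\in\RR$. So we may take $\mu=\mu^0$.

Let $d\geq3$ and $\beta<\beta_c(\Delta)$. By (F1), the measures on large tori converge to $\mu^+_\beta$. The infrared bound \cite{FSS} then shows that, away from the origin, the spectral measure of $\mu^+_\beta$ has a density bounded by $(2\beta\sum_j(1-\cos p_j))^{-1}$ with respect to $dp/(2\pi)^d$. There is no atom at the origin, because $\mu^+_\beta$ is ergodic and centred. Thus
\[
\mu^+_\beta[M_L^2]\leq\frac{\varepsilon_L}{\beta},\qquad\text{where }\ \varepsilon_L=\int_{[-\pi,\pi]^d}\frac{\big|L^{-d}\sum_{x\in B_L}e^{ip\cdot x}\big|^2}{2\sum_j(1-\cos p_j)}\,\frac{dp}{(2\pi)^d}.
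\]
By dominated convergence, $\varepsilon_L\to0$. Any subsequential limit of $\mu^+_\beta$ as $\beta\uparrow\beta_c(\Delta)$ has the required property.
\end{proof}

\section{A change of basis on the edges}\label{sec:gauge}

Fix $\beta>0$, and recall $w$ and $\lambda$ from \eqref{eq:param}. Set
\[
\vartheta=\frac{w}{w+1}\in\big(\tfrac12,1\big),\qquad\gamma=\vartheta^{-1/2}\in(1,\sqrt2).
\]
Define two functions on $\Sigma$ by
\[
X(s)=\sqrt{1+\gamma^2}\;s,\qquad Y(\pm1)=\gamma,\quad Y(0)=-\gamma^{-1},
\]
and a kernel on $\Sigma\times\Sigma$ by
\[
k(s,u)=1+\lambda X(s)X(u)+\lambda^2Y(s)Y(u).
\]

\begin{lem}\label{lem:gauge}
For all $s,u\in\Sigma$, we have $w^{s^2+u^2}k(s,u)=\frac{2w+1}{w+2}\,e^{\beta su}$. In particular, $k>0$.
\end{lem}

\begin{proof}
When one of the spins vanishes, the identity follows from
\[
k(0,0)=1+\lambda^2\vartheta=\frac{2w+1}{w+2},\qquad k(0,\pm1)=1-\lambda^2=\frac{2w+1}{w(w+2)}.
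\]
Otherwise $e^{\beta su}=\cosh\beta+su\sinh\beta$. By \eqref{eq:param}, we have $\cosh\beta=w^2+w-1$. Hence $\sinh^2\beta=w(w+2)(w^2-1)$, that is, $\sinh\beta=w(w+2)\lambda$. It remains to note that
\[
w^2(1+\lambda^2\gamma^2)=\frac{(2w+1)(w^2+w-1)}{w+2},\qquad w^2\lambda(1+\gamma^2)=(2w+1)w\lambda.\qedhere
\]
\end{proof}

Let $\pi$ be the probability measure on $\Sigma$ given by
\[
\pi(0)=\frac1{1+\theta},\qquad\pi(\pm1)=\frac{\theta}{2(1+\theta)},\qquad\text{where }\ \theta=2e^{\Delta}w^{2d}=\vartheta\,e^{\Delta-\Gamma(\beta)}.
\]
Each site lies on $2d$ edges. By Lemma \ref{lem:gauge}, the Blume-Capel measure in $\Lambda$, or on a $d$-dimensional torus, is therefore proportional to
\begin{equation}\label{eq:rep}
\prod_x\pi(\sigma_x)\prod_{xy}k(\sigma_x,\sigma_y).
\end{equation}
Note that $\Delta>\Gamma(\beta)$ is equivalent to $\theta>\vartheta$. In that case
\begin{equation}\label{eq:Ymom}
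\pi[Y^l]=\frac{\theta\gamma^l+(-\gamma)^{-l}}{1+\theta}>0,\qquad\forall l\geq0,
\end{equation}
because $\theta\gamma^l>\vartheta\gamma=\gamma^{-1}\geq\gamma^{-l}$ for $l\geq1$.

\section{Positivity for the duplicated model}\label{sec:dup}

Throughout this section we assume that $\Delta>\Gamma(\beta)$. Two independent copies of the model form a system with spins $\bs=(s,s')\in\Sigma^2$. By \eqref{eq:rep}, its single-site law is $\Pi=\pi\otimes\pi$ and its edge weight is $K(\bs,\bu)=k(s,u)k(s',u')$. Both are invariant under the rotation and the swap
\[
R(s,s')=(-s',s),\qquad S(s,s')=(s',s),
\]
applied at all sites simultaneously.

\subsection{Single-site weights}

Write $X,Y$ for $X(s),Y(s)$, and $X',Y'$ for $X(s'),Y(s')$. Consider the following functions on $\Sigma^2$:
\begin{gather*}
P=\frac{Y+Y'}{\sqrt2},\qquad Q=YY',\qquad\zeta=\frac{XX'}{\sqrt2}+i\,\frac{Y'-Y}{2},\\
\xi=\frac{X+X'}2+i\,\frac{X'-X}2,\qquad\chi=\frac{XY'+X'Y}2+i\,\frac{X'Y-XY'}2 .
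\end{gather*}
Let $\cF=\{1,P,Q,\xi,\bar\xi,\chi,\bar\chi,\zeta,\bar\zeta\}$. Every $f\in\cF$ satisfies
\begin{equation}\label{eq:sym}
f(1,1)>0,\qquad f\circ S=\bar f,\qquad f\circ R=i^{c(f)}f
\end{equation}
for some $c(f)\in\ZZ/4\ZZ$, which we call the \emph{charge} of $f$. We also give each $f$ a degree $|f|$. These data are listed below, with $|\bar f|=|f|$ and $c(\bar f)=-c(f)$.
\begin{equation}\label{eq:table}
\begin{array}{c|cccccc}
f&1&P&Q&\xi&\chi&\zeta\\\hline
|f|&0&2&4&1&3&2\\[2pt]
c(f)&0&0&0&1&1&2\\[2pt]
f(1,0)/f(1,1)&1&\frac{1-\vartheta}2&-\vartheta&\frac{1-i}2&-\vartheta\,\frac{1-i}2&-i\sqrt{\vartheta/2}
\end{array}
\end{equation}
We call $f$ \emph{charged} if $c(f)\neq0$. Charged functions vanish at $(0,0)$.

\begin{lem}\label{lem:edge}
We have $K(\bs,\bu)=\sum_{f\in\cF}\lambda^{|f|}f(\bs)\overline{f(\bu)}$.
\end{lem}

\begin{proof}
Use the subscripts $1$ and $2$ for evaluation at $\bs$ and $\bu$. Then
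\begin{align*}
2\operatorname{Re}(\xi_1\bar\xi_2)&=X_1X_2+X_1'X_2',\\
P_1P_2+2\operatorname{Re}(\zeta_1\bar\zeta_2)&=Y_1Y_2+Y_1'Y_2'+X_1X_2X_1'X_2',\\
2\operatorname{Re}(\chi_1\bar\chi_2)&=X_1X_2Y_1'Y_2'+X_1'X_2'Y_1Y_2,\\
Q_1Q_2&=Y_1Y_2Y_1'Y_2'.
\end{align*}
The right-hand sides are the coefficients of $\lambda,\lambda^2,\lambda^3,\lambda^4$ in $k(s,u)k(s',u')$.
\end{proof}

\begin{lem}\label{lem:site}
Let $F$ be a finite product of elements of $\cF$, with repetitions allowed. If the charges of the factors sum to $0$, then $\Pi[F]>0$. Otherwise $\Pi[F]=0$.
\end{lem}

\begin{proof}
The second assertion follows from \eqref{eq:sym} and the invariance of $\Pi$ under $R$. Assume now that the total charge is $0$. If no factor is charged, then $F$ is a non-zero polynomial in $Y,Y'$ with non-negative coefficients, and \eqref{eq:Ymom} gives $\Pi[F]>0$.

Suppose that some factor is charged. Then at least two are, and $F(0,0)=0$. Moreover, $F$ is constant on the orbits of $R$. The orbits of $(1,0)$ and $(1,1)$ have masses $2\theta/(1+\theta)^2$ and $\theta^2/(1+\theta)^2$, so
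\[
\Pi[F]=\frac{\theta F(1,1)}{(1+\theta)^2}\,(\theta+2r),\qquad\text{where }\ r=\frac{F(1,0)}{F(1,1)}.
\]
The number $r$ is real, since $R(1,0)=S(1,0)$ implies $F(1,0)=\overline{F(1,0)}$. As $\theta>\vartheta$, it suffices to show that $r\geq-\vartheta/2$.

Now $r$ is a product of entries from the last row of \eqref{eq:table} and their conjugates. All of these have modulus at most $1$, and the charged ones have modulus at most $1/\sqrt2$. If one of $Q,\chi,\bar\chi$ occurs in $F$, then $|r|\leq\vartheta/2$. If none of them occurs, there are four cases.
\begin{itemize}
\item At least two factors lie in $\{\zeta,\bar\zeta\}$. Then $|r|\leq\vartheta/2$.
\item Exactly one factor lies in $\{\zeta,\bar\zeta\}$. Its charge must be cancelled by at least two factors in $\{\xi,\bar\xi\}$. Hence $|r|\leq\frac12\sqrt{\vartheta/2}\leq\vartheta/2$, because $\vartheta\geq\frac12$.
\item No factor lies in $\{\zeta,\bar\zeta\}$, and at least four lie in $\{\xi,\bar\xi\}$. Then $|r|\leq\frac14\leq\vartheta/2$.
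\item No factor lies in $\{\zeta,\bar\zeta\}$, and at most three lie in $\{\xi,\bar\xi\}$. As the total charge is $0$, we must have $F=\xi\bar\xi P^j$ for some $j\geq0$. Then $r>0$.\qedhere
\end{itemize}
\end{proof}

\subsection{Stability under local perturbations}

Fix $L\geq2$ and write $B=B_L$. Let $\partial_EB$ be the set of edges with exactly one endpoint in $B$, and denote that endpoint of $e$ by $x_e$. For $g:(\Sigma^2)^B\to\CC$ and $\bff=(f_e)\in\cF^{\partial_EB}$, define
\[
T[g;\bff]=\Pi^{\otimes B}\Big[\,g\prod_{xy\subset B}K(\bs_x,\bs_y)\prod_{e\in\partial_EB}f_e(\bs_{x_e})\Big].
\]

\begin{defn}
A function $g$ is \emph{admissible} if $T[g;\bff]\geq0$ for every $\bff\in\cF^{\partial_EB}$. An event $A\subset(\Sigma^2)^B$ is \emph{symmetric} if it is invariant under $R$ and $S$.
\end{defn}

\begin{lem}\label{lem:adm}
\begin{itemize}
\item[(a)] Any polynomial with non-negative coefficients in the variables $f(\bs_x)$, $f\in\cF$, $x\in B$, is admissible.
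\item[(b)] If $A$ is symmetric, then $e^{t\one_A}$ is admissible for all sufficiently small $t>0$.
\end{itemize}
\end{lem}

\begin{proof}
Expand each edge of $B$ using Lemma \ref{lem:edge}. A term of the expansion assigns some $f\in\cF$ to one end of each edge and $\bar f$ to the other end. For a monomial $g$, this term is a power of $\lambda$ times a product of single-site expectations. These are non-negative by Lemma \ref{lem:site}, which proves (a).

For (b), let $g=e^{t\one_A}$. By \eqref{eq:sym}, invariance under $S$ shows that $T[g;\bff]$ is real. Invariance under $R$ shows that it vanishes unless $\sum_ec(f_e)=0$. We claim that
\begin{equation}\label{eq:strict}
T[1;\bff]>0\qquad\text{whenever }\sum_ec(f_e)=0.
\end{equation}
Part (b) then follows by continuity in $t$, as there are finitely many $\bff$.

To prove \eqref{eq:strict}, it is enough to find one positive term in the expansion. Choose a spanning tree of $B$, and assign the function $1$ to the edges of $B$ outside the tree. Then remove leaves from the tree one at a time. When a leaf $x$ is removed, assign to its remaining edge an element of $\cF$ that makes the total charge at $x$ zero. This is possible because all four charges occur in $\cF$. The two ends of an edge carry opposite charges and $\sum_ec(f_e)=0$, so the last vertex has total charge zero as well. By Lemma \ref{lem:site}, the resulting term is positive.
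\end{proof}

For $N\geq3$, let $\mu_{\TT}$ be the Blume-Capel measure on the torus $\TT=(\ZZ/NL\ZZ)^d$. We tile $\TT$ by the boxes $B+Lj$, where $j\in(\ZZ/N\ZZ)^d$, and write $g^{(j)}$ for the function $g$ evaluated on the spins of $B+Lj$.

\begin{lem}\label{lem:torus}
If $g_j$ is admissible for every $j$, then $\mu_\TT\otimes\mu_\TT\big[\prod_jg_j^{(j)}\big]\geq0$.
\end{lem}

\begin{proof}
Use \eqref{eq:rep}, and apply Lemma \ref{lem:edge} to the edges that join different boxes. The set $\cF$ is closed under conjugation. Hence each resulting term is a positive multiple of a product $\prod_jT[g_j;\bff_j]$.
\end{proof}

\section{Classification of Gibbs measures via perturbation}\label{sec:class}

In this section we prove Theorem \ref{thm:above}, so we still assume that $\Delta>\Gamma(\beta)$. We encode the empirical magnetisations of the two copies in the complex number
\[
\Xi_L=\frac{M_L+M_L'}2+i\,\frac{M_L'-M_L}2 ,
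\]
which is a positive multiple of $\sum_{x\in B_L}\xi(\bs_x)$. The next proposition says that a symmetric event which is typical for \emph{some} pair of phases is also typical for a measure with non-negative moments.

\begin{prop}\label{prop:select}
Let $\mu_1,\mu_2$ be translation invariant Gibbs measures, let $A\subset(\Sigma^2)^{B_L}$ be symmetric, and let $\varepsilon>0$. There exists a probability measure $\nu$ on $(\Sigma^2)^{B_L}$ such that
\[
\nu[A^c]\leq2\big(\mu_1\otimes\mu_2[A^c]+\varepsilon\big)\qquad\text{and}\qquad\nu\big[\Xi_L^{\,p}\,\bar\Xi_L^{\,q}\big]\geq0\quad\text{for all integers }p,q\geq0.
\]
\end{prop}

We combine it with an elementary fact of Pringsheim type.

\begin{lem}\label{lem:moment}
Let $\Xi$ be a bounded complex random variable such that $\EE[\Xi^p\bar\Xi^q]\geq0$ for all integers $p,q\geq0$. Then the support of its law contains a real number.
\end{lem}

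\begin{proof}
Let $z_0$ be a point of maximal modulus in the support, and let $r=|z_0|$. Expanding in the moments of $\Xi$ and applying the triangle inequality, we get
\[
\EE\big[|z_0+\Xi|^{2p}\big]\leq\EE\big[|r+\Xi|^{2p}\big].
\]
Take $2p$-th roots and let $p\to\infty$. This shows that some $z$ in the support satisfies $|r+z|\geq2r$. Since $|z|\leq r$, we must have $z=r$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:above} assuming Proposition \ref{prop:select}]
Let $\mu$ be an ergodic Gibbs measure, and let $m=\mu[\sigma_0]$. By (F1) and (F3), we have $|m|\leq m^*$, and it suffices to prove equality. Suppose that $\delta=(m^*-|m|)/2>0$. The event
\[
A_L=\big\{\big||M_L|-|M_L'|\big|\geq\delta\big\}
\]
is symmetric, and $\mu^+\otimes\mu[A_L]\to1$ by the ergodic theorem. Applying Proposition \ref{prop:select} with $\varepsilon=1/L$, we obtain measures $\nu_L$ such that $\nu_L[A_L]\to1$ and all mixed moments of $\Xi_L$ are non-negative.

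Since $|\Xi_L|\leq1$, the law of $\Xi_L$ under $\nu_L$ converges along a subsequence. The limit has non-negative mixed moments. On $A_L$ we have $|\operatorname{Im}\Xi_L|\geq\delta/2$, so the limit is supported in the closed set $\{|\operatorname{Im}z|\geq\delta/2\}$. This contradicts Lemma \ref{lem:moment}.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:select}]
By Lemma \ref{lem:adm}(b), we can fix $t\in(0,\log2]$ such that $e^{t\one_A}$ is admissible. We stress that $t$ depends on $L$ and $A$, but not on the size of the torus. On $\TT=(\ZZ/NL\ZZ)^d$, define
\[
U=\sum_j\one_A^{(j)},\qquad G(h)=\log\mu_\TT\otimes\mu_\TT[e^{hU}],\qquad\tilde\nu=e^{tU-G(t)}\,\mu_\TT\otimes\mu_\TT .
\]

We first show that $A$ is likely under $\tilde\nu$. Identify the vertices of $\TT$ with $B_{NL}$. For any boundary condition, the Hamiltonians on $B_{NL}$ and on $\TT$ differ by at most $3d\beta(NL)^{d-1}$. By the DLR equations, the marginals of $\mu_1$ and $\mu_2$ on $B_{NL}$ are therefore bounded above by $e^{6d\beta(NL)^{d-1}}\mu_\TT$. Jensen's inequality and translation invariance give
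\[
G(t)\geq\log\mu_1\otimes\mu_2[e^{tU}]-12d\beta(NL)^{d-1}\geq tN^d\,\mu_1\otimes\mu_2[A]-12d\beta(NL)^{d-1}.
\]
On the other hand, $G$ is convex and $G(0)=0$. Since $\tilde\nu$ is invariant under translations of the tiling,
\[
G(t)\leq tG'(t)=t\,\tilde\nu[U]=tN^d\,\tilde\nu[A].
\]
Taking $N$ large enough, we obtain $\tilde\nu[A^c]\leq\mu_1\otimes\mu_2[A^c]+\varepsilon$.

We now switch off the perturbation in the box $B_L$ itself. Let $\nu$ be the marginal on $B_L$ of the probability measure proportional to $e^{-t\one_A}\tilde\nu$. Its density with respect to $\tilde\nu$ is at most $e^t\leq2$, which gives the first assertion. Furthermore, $\nu[\Xi_L^p\bar\Xi_L^q]$ is a positive multiple of
\[
\mu_\TT\otimes\mu_\TT\Big[\,\Xi_L^{\,p}\,\bar\Xi_L^{\,q}\prod_{j\neq0}e^{t\one_A^{(j)}}\Big].
\]
The function $\Xi_L^p\bar\Xi_L^q$ is admissible by Lemma \ref{lem:adm}(a). Hence this expectation is non-negative by Lemma \ref{lem:torus}.
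\end{proof}

\section{Absence of order via non-backtracking walks}\label{sec:walk}

We turn to Theorem \ref{thm:below}. By (F2) we may assume that $\Delta=\Gamma(\beta)$, that is, $\theta=\vartheta=\gamma^{-2}$. Put $\phi_0=1$, $\phi_1=X$ and $\phi_2=Y$. These form a basis of the functions on $\Sigma$, and we define a linear operator $\partial$ by
\[
\partial\phi_0=0,\qquad\partial\phi_1=\phi_0,\qquad\partial\phi_2=\sqrt2\,\phi_1 .
\]
For normalised Hermite polynomials and the Gaussian measure, the inequality below would be the equality given by integration by parts.

\begin{lem}\label{lem:stein}
Let $g_1,\dots,g_n\in\{\phi_0,\phi_1,\phi_2\}$. Then $\pi[\prod_ig_i]\geq0$, and for $j\in\{1,2\}$,
\[
\sqrt j\;\pi\Big[\phi_j\prod_ig_i\Big]\leq\sum_i\pi\Big[\phi_{j-1}\,(\partial g_i)\prod_{i'\neq i}g_{i'}\Big].
\]
\end{lem}

\begin{proof}
Let $W(a,l)=\pi[X^aY^l]$. This vanishes for odd $a$, while
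\[
W(0,l)=\frac{\gamma^l+(-1)^l\gamma^{2-l}}{1+\gamma^2},\qquad W(a,l)=(1+\gamma^2)^{a/2-1}\gamma^l\quad\text{for even }a\geq2.
\]
As $\gamma>1$, all these numbers are non-negative. If $a$ of the $g_i$ equal $X$ and $l$ of them equal $Y$, the two claims read
\begin{align}
W(a+1,l)&\leq a\,W(a-1,l)+\sqrt2\,l\,W(a+1,l-1),\label{eq:stein1}\\
\sqrt2\,W(a,l+1)&\leq a\,W(a,l)+\sqrt2\,l\,W(a+2,l-1),\label{eq:stein2}
\end{align}
where terms with a zero coefficient are omitted. Recall that $\gamma<\sqrt2$.

In \eqref{eq:stein1} we may assume that $a$ is odd. If $l\geq1$, the left-hand side is $\gamma W(a+1,l-1)$. If $l=0$ and $a=1$, both sides equal $1$. If $l=0$ and $a\geq3$, the left-hand side is $(1+\gamma^2)W(a-1,0)\leq3W(a-1,0)$. The inequality holds in each case.

In \eqref{eq:stein2} we may assume that $a$ is even. If $a\geq2$, the left-hand side is $\sqrt2\gamma W(a,l)\leq2W(a,l)$. If $a=l=0$, it vanishes. Finally, if $a=0$ and $l\geq1$, then
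\[
W(0,l+1)\leq\frac{\gamma^{l+1}+\gamma^{1-l}}{1+\gamma^2}\leq\gamma^{l-1}=W(2,l-1).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:below}]
Let $\Lambda=\Lambda_n$, set $\sigma_y=1$ for $y\notin\Lambda$, and define
\[
Z=\pi^{\otimes\Lambda}\Big[\prod_{xy\in E_\Lambda}k(\sigma_x,\sigma_y)\Big].
\]
Applying $\partial$ to the first variable of $k(s,u)=\sum_{j=0}^2\lambda^j\phi_j(s)\phi_j(u)$ gives the kernel
\[
\dot k(s,u)=\sum_{j=1}^2\sqrt j\,\lambda^j\phi_{j-1}(s)\phi_j(u).
\]
For $x\in\Lambda$ and a neighbour $y$ of $x$, let $\Phi(x,y)$ be defined like $Z$, but with the factor of the edge $xy$ replaced by $\dot k(\sigma_x,\sigma_y)$. Since $k>0$, we have
\begin{equation}\label{eq:apriori}
\Phi(x,y)\leq C_0Z,\qquad\text{where }\ C_0=\max|\dot k/k|.
\end{equation}

In these expressions, expand every edge factor in the basis $(\phi_j)$. Each term is a product of positive coefficients, of boundary values $\phi_j(1)>0$, and of single-site expectations, which are non-negative by Lemma \ref{lem:stein}. We may therefore apply that lemma at any one site, term by term, and then resum. Doing this at the origin with $j=1$ yields
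\begin{equation}\label{eq:start}
\sqrt{1+\gamma^2}\;\mu^+_\Lambda[\sigma_0]\,Z\leq\sum_{y\sim0}\Phi(0,y).
\end{equation}

Next, consider $\Phi(x,y)$ with $y\in\Lambda$. We apply the lemma at $y$, where $\phi_j$ comes from the edge $xy$ and the $g_i$ come from the other $2d-1$ edges at $y$. The resulting upper bound is a sum over the neighbours $y'\neq x$ of $y$. In the summand indexed by $y'$, the edge $yy'$ carries $\dot k(\sigma_y,\sigma_{y'})$, and the edge $xy$ carries
\[
\sum_{j=1}^2\lambda^j\phi_{j-1}(\sigma_x)\phi_{j-1}(\sigma_y)=\lambda\big(k(\sigma_x,\sigma_y)-\lambda^2\phi_2(\sigma_x)\phi_2(\sigma_y)\big).
\]
Restoring the missing part of $k$ only adds non-negative terms. Hence
\begin{equation}\label{eq:step}
\Phi(x,y)\leq\lambda\sum_{y'\sim y,\;y'\neq x}\Phi(y,y').
\end{equation}
The first $n$ steps of a walk from the origin stay in $\Lambda_n$. Starting from \eqref{eq:start}, we can thus apply \eqref{eq:step} $n$ times and then use \eqref{eq:apriori}. This gives $\mu^+_{\Lambda_n}[\sigma_0]\leq2dC_0((2d-1)\lambda)^n$.
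\end{proof}

\section{Proof of Theorem \ref{thm:main}}\label{sec:final}

\begin{proof}[Proof of Theorem \ref{thm:main}]
We begin with the threshold. The function $w(\beta)$ increases strictly from $1$ to $\infty$, so $\Gamma$ is strictly decreasing. Moreover, $\lambda$ is strictly increasing, because $1-\lambda^2=\frac1{2w}+\frac3{2(w+2)}$. With $b=2d-1$, the equation $b\lambda=1$ is equivalent to $(b^2-1)w^2-2w-b^2=0$, whose positive root is $w_d$. Defining $\beta^+$ by $w(\beta^+)=w_d$, we conclude that
\begin{equation}\label{eq:betaplus}
\Delta^+(d)=\Gamma(\beta^+)\qquad\text{and}\qquad(2d-1)\lambda(\beta)<1\quad\text{for }\beta<\beta^+.
\end{equation}
Since $1<w_d\leq w_2<3$ and $\log v\geq2(v-1)/(v+1)$ for $v\geq1$,
\[
2\log w_d\geq\frac{2(w_d^2-1)}{w_d^2+1}=\frac{2w_d(w_d+2)}{b^2(w_d^2+1)}\geq\frac3{b^2}.
\]
Hence $\Delta^+(d)<-\log4-b\log w_d\leq-\log4-\frac3{2b}$, as claimed. The expansion in the table of the introduction follows from $w_d=1+\frac3{2b^2}+O(b^{-4})$.

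Now fix $\Delta>\Delta^+(d)$, and let $\beta>0$. If $\Delta>\Gamma(\beta)$, the classification of translation invariant Gibbs measures is Theorem \ref{thm:above}. Otherwise $\Gamma(\beta)\geq\Delta>\Gamma(\beta^+)$, so $\beta<\beta^+$. Then \eqref{eq:betaplus} and Theorem \ref{thm:below} give $m^*(\beta,\Delta)=0$, and the Gibbs measure is unique by (F1). The classification therefore holds for every $\beta$.

In particular, the measure $\mu$ of Proposition \ref{prop:nolro} is a convex combination of $\mu^+$ and $\mu^-$ at $\beta_c(\Delta)$. By spin-flip symmetry and the Cauchy-Schwarz inequality,
\[
m^*(\beta_c(\Delta),\Delta)^2\leq\mu^+[M_L^2]=\mu[M_L^2]\longrightarrow0\qquad\text{as }L\to\infty.
\]
Thus the phase transition is continuous.

By (F2), it only remains to prove that $m^*$ is left-continuous at each $\beta>\beta_c(\Delta)$. Fix $\beta_0\in(\beta_c(\Delta),\beta)$, and write $m=m^*(\beta,\Delta)$ and $m_0=m^*(\beta_0,\Delta)$. Both are positive. Take $\beta_j\uparrow\beta$ such that $\mu^+_{\beta_j}$ converges weakly. By (F3) and the classification, the limit is $\alpha\mu^+_\beta+(1-\alpha)\mu^-_\beta$ for some $\alpha\in[0,1]$. Apply Lemma \ref{lem:ginibre} to $\beta_j$ and $\beta_0$, and let first $j$ and then $L$ tend to infinity. The ergodic theorem gives
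\[
\alpha(m-m_0)^p-(1-\alpha)(m+m_0)^p\geq0\qquad\text{for every odd }p.
\]
Since $m+m_0>|m-m_0|$, letting $p\to\infty$ forces $\alpha=1$. Hence $m^*(\beta_j,\Delta)\to m$, and left-continuity follows by monotonicity.
\end{proof}

\end{document}
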